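# Failure of the Bernstein–von Mises theorem for Dirichlet process priors in semiparametric binary regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Dirichlet process prior on the link is a classical Bayesian approach to the binary choice model and to linear regression with current status data. We show that the resulting posterior for the regression coefficient does not satisfy the Bernstein–von Mises theorem. For smooth designs and links, in any dimension, the posterior mass of every ball of radius $M/\sqrt n$ around the truth tends to zero. The usual credible sets have coverage tending to zero. This happens even when the prior is centred at the true link. The result follows from a general theorem on discrete priors, which also covers step functions with a Poisson number of jumps.

## 1. Introduction

In a regular parametric model, the Bernstein–von Mises (BvM) theorem says that the posterior is close to a normal law with efficient centre and variance. Credible sets can then be read as confidence sets; see van der Vaart [22]. With an infinite-dimensional nuisance parameter, the conclusion depends on the prior. Sufficient conditions are given by Bickel and Kleijn [2], Castillo [4], Rivoirard and Rousseau [19] and Castillo and Rousseau [5]. More recent contributions include Franssen, Nguyen and van der Vaart [9] and Rosa [20].

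This paper concerns the model

$$P(Y=1\mid Z,V)=F(Z+\beta^TV),\tag{1.1}$$

where $F$ is an unknown distribution function and $\beta\in\mathbb R^d$. In econometrics it is the binary choice model. If $Z$ is an inspection time, it is linear regression with current status data. The information bound for $\beta$ is given by Cosslett [7]. Estimators that converge at rate $\sqrt n$, including efficient ones, are constructed by Klein and Spady [16], Murphy, van der Vaart and Wellner [17] and Groeneboom and Hendrickx [12].

A standard Bayesian choice for $F$ is the Dirichlet process. Versions of it are used by Newton, Czado and Chappell [18] for binary regression, and by Hanson and Johnson [13] for interval-censored regression. Posterior consistency in binary regression with an unknown link is studied by Amewou-Atisso et al. [1]. The general theory of Ghosal, Ghosh and van der Vaart [10] and Ghosal and van der Vaart [11] yields the rate $(\log n/n)^{1/3}$ for the regression function. To our knowledge, it has remained open whether the marginal posterior of $\beta$ satisfies BvM, and even whether it contracts at rate $n^{-1/2}$. The known sufficient conditions are hard to apply, because $\beta$ appears inside a purely discontinuous function.

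We answer both questions in the negative. The results are as follows.

1. The posterior of $\beta$ is consistent, but it leaves every $n^{-1/2}$-neighbourhood of the truth.
2. Its spread is of smaller order than its distance to the truth. Credible balls and rectangles therefore have vanishing coverage.
3. Both facts come from an invariance property. On the $n^{-1/2}$ scale, the expected shape of the posterior does not respond to any regular local perturbation of the law of the data.

Earlier counterexamples have other causes. Diaconis and Freedman [8] obtain inconsistency in a location model for particular pairs of base measure and true law. The examples in [19] and [5] come from a bias caused by oversmoothing. Here the base measure may equal the true link, and the failure occurs at every regular value of the parameter.

The proof builds on the central idea of Castillo and Rousseau [5], which is to evaluate a posterior Laplace transform by a change of parameter that nearly preserves the prior. They use it to prove asymptotic normality. We show that perturbing the law of the data reweights the posterior by such a Laplace factor. The change of parameter then shows that perturbations of the link do not affect $\beta$. The remaining perturbations act only near the atoms of $F$, and these are confined to a small set determined by the data. The use of perturbations with small total variation cost to force large fluctuations is in the spirit of Chatterjee [6]. The quasi-invariance of the Dirichlet process that we need goes back to Tsilevich, Vershik and Yor [21].

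Section 2 states the general theorem, and Section 3 applies it to two priors. Proofs are in Section 4.

### Model, prior and notation

We observe $n$ independent copies of $(Z,V,Y)$ from (1.1), with true parameter $(\beta_0,F_0)$. Put

$$U=Z+\beta_0^TV,\quad X=(U,V,Y),\quad \theta=\beta-\beta_0,\quad \eta=(\theta,F),\quad U^\theta=U+\theta^TV.$$

Let $P_0$ be the law of $X$. Let $P_\eta$ be the law with parameter $\eta$ and the same covariate distribution. Define

$$p_\eta(X)=F(U^\theta)^Y\{1-F(U^\theta)\}^{1-Y},\qquad r_\eta=p_\eta/p_0,\qquad L(\eta)=\prod_i r_\eta(X_i),$$

where $p_0=p_{(0,F_0)}$. The Hellinger distance to the truth is $\rho(\eta)=\{P_0(\sqrt{r_\eta}-1)^2\}^{1/2}$.

Given a prior $\Pi$, the posterior $\Pi(\cdot\mid X^n)$ is proportional to $L\,d\Pi$. For a nonempty open set $B\subset\mathbb R^d$, let $\Pi_B$ be the posterior conditioned on $\sqrt n\theta\in B$. Let $\mu_B$ be the law of $\sqrt n\theta$ under $\Pi_B$.

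A sequence $P_n$ of laws of $X$ *has score* $h$ if $\sqrt n(\sqrt{dP_n}-\sqrt{dP_0})\to\frac12h\sqrt{dP_0}$ in $L^2$. Then $P_0h=0$, and $P_n^n$ and $P_0^n$ are mutually contiguous [22]. We use repeatedly the bound

$$\Big\|\bigotimes_i P_i-\bigotimes_i Q_i\Big\|_{TV}^2\le\sum_i\int\big(\sqrt{dP_i}-\sqrt{dQ_i}\big)^2.\tag{1.2}$$

Constants $c,C>0$ do not depend on $n$ and may change from line to line. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$.

## 2. Main result

The first assumption makes (1.1) a regular semiparametric model.

**Assumption A.**

- **(A1)** The law $\nu$ of $V$ has compact support $\mathcal V$, not contained in an affine hyperplane.
- **(A2)** Given $V=v$, the variable $Z$ has a density that is positive and jointly continuous on $\mathbb R\times\mathcal V$, and continuously differentiable in $z$. Its Fisher information for location is $\nu$-integrable.
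- **(A3)** $F_0$ has a positive continuous density $f_0$, and $f_0^2/\{F_0(1-F_0)\}$ is bounded.

For instance, $Z$ may be conditionally Gaussian, and $F_0$ may be the logit or probit link. The efficient information is

$$E_0\Big[\frac{f_0^2}{F_0(1-F_0)}(U)\operatorname{Var}(V\mid U)\Big],$$

which is finite and nonsingular under Assumption A.

For a bounded function $\gamma$, define the change of parameter $T_\gamma$ by

$$d(T_\gamma F)=\frac{e^\gamma\,dF}{\int e^\gamma dF}.$$

**Assumption B.** Under the prior, $\beta$ and $F$ are independent. The prior of $\beta$ has compact support and a density that is continuous and positive at $\beta_0$. The link is $F=\sum_jw_j\delta_{z_j}$, where the $z_j$ are i.i.d. from a law $H$ and independent of the weights. The law $H$ has a positive continuous density, and for some $c,k_0>0$,

$$H(J)\ge c\,F_0(J)^{k_0}\quad\text{for all intervals }J.\tag{2.1}$$

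In addition:

- **(B1)** For each $k\ge1$ there is $C$ with the following property. For every partition of $\mathbb R$ into $N\ge2$ intervals with $H(J_l)\ge N^{-k}$, and every probability vector $(x_l)$,
$$\Pi\Big(\sum_l|F(J_l)-x_l|\le N^{-k}\Big)\ge e^{-CN\log N}.$$
- **(B2)** For each $\delta>0$ there is $c>0$ such that, for all small $b$,
$$\Pi\Big(\sum_jw_j1\{w_j\le b\}\ge\delta\Big)\le e^{-cb^{-1}\log(1/b)}.$$
- **(B3)** There are sets $\mathcal F_n$, invariant under every $T_\gamma$, with $\Pi(\mathcal F_n^c)\le e^{-n^{2/5}}$ for large $n$. For each $\gamma\in C_c^\infty(\mathbb R)$, the image of the prior under $T_{\gamma/\sqrt n}$ has a density with respect to the prior that tends to $1$ uniformly on $\mathcal F_n$.

Condition (B1) is a prior mass bound. Condition (B2) says that many small atoms are costly. Condition (B3) is a change of variable condition of the kind used in [5].

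**Theorem 2.1.** *Suppose that Assumptions A and B hold. Let $\hat\beta_n$ be the vector of marginal posterior medians. Then, for all $M,\varepsilon>0$, in $P_0^n$-probability,*

$$\Pi\big(|\beta-\beta_0|\le M/\sqrt n\mid X^n\big)\to0,\tag{2.2}$$

$$\Pi\big(|\beta-\hat\beta_n|\le\varepsilon|\hat\beta_n-\beta_0|\mid X^n\big)\to1.\tag{2.3}$$

**Corollary 1.** *Under the same assumptions, the BvM property fails for every $\sqrt n$-consistent centring, and $\sqrt n|\hat\beta_n-\beta_0|\to\infty$ in probability. For any fixed credibility level in $(0,1)$, the following sets contain $\beta_0$ with probability tending to zero:*

- *the credible ball centred at $\hat\beta_n$;*
- *the product of the equal-tailed marginal credible intervals.*

The main step is the following invariance property.

**Proposition 1.** *Suppose that Assumptions A and B hold and that $P_n$ has a score. For every nonempty bounded open set $B$ and every Borel set $B'\subset B$,*

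$$E_{P_n^n}\,\mu_B(B')-E_{P_0^n}\,\mu_B(B')\to0.$$

Replacing $Z$ by $Z+s^TV/\sqrt n$ is one such perturbation, and it translates the posterior of $\sqrt n\theta$ by $-s$. So the posterior is asymptotically translation invariant on this scale, and it cannot be tight.

**Remark 1.** The posterior of $\beta$ is consistent, by Lemmas 1 and 2 below. Theorem 2.1 rules out the parametric rate, but it does not identify the exact rate. It makes no claim about priors that smooth the link, such as Dirichlet mixtures.

## 3. Applications

### 3.1. The Dirichlet process

**Theorem 3.1.** *Suppose that Assumption A holds and that the prior on $\beta$ is as in Assumption B. Independently, let $F$ be a Dirichlet process with base measure $\alpha H$, where $\alpha>0$ and $H$ has a positive continuous density and satisfies (2.1). Then Theorem 2.1 and Corollary 1 apply.*

Condition (2.1) holds for $H=F_0$. By Hölder's inequality, it also holds when $H$ is logistic and $f_0(u)\lesssim e^{-c|u|}$.

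### 3.2. Step functions with a random number of jumps

**Theorem 3.2.** *The conclusion of Theorem 3.1 remains true for $F=\sum_{j\le K}w_j\delta_{z_j}$, where $K-1$ is Poisson and, given $K$, the weights are uniform on the simplex and independent of the i.i.d. locations $z_j\sim H$.*

## 4. Proofs

Let $q(u\mid v)$ be the conditional density of $U$ given $V$. It inherits the properties in (A2). Let $g$ be the density of $U$. Let $\nu_u$ be the law of $V$ given $U=u$; under $P_0$, this is also its law given $(U,Y)$. Set

$$\varepsilon_n=(\log n/n)^{1/3},\qquad\rho_n=n^{-3/10},\qquad b_n=n^{-1/3}(\log n)^{1/4}.$$

Let $\mathcal N_n(a)=\{\eta:\rho(\eta)\le a\rho_n,\ F\in\mathcal F_n\}$ and $\mathcal N_n=\mathcal N_n(1)$. The parameter $\theta$ always ranges over the compact support of its prior.

### 4.1. Posterior concentration

**Lemma 1.** *(i) Uniformly on $\mathcal N_n$, we have $|\theta|+\|F-F_0\|_\infty\to0$.*

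*(ii) The functions $\varphi(U^\theta)$, with $\varphi:\mathbb R\to[0,1]$ monotone, form a class with $L^2(P_0)$ bracketing entropy $O(1/\epsilon)$.*

*Proof.* (i) Suppose that $\rho(\theta_k,F_k)\to0$. Along a subsequence, $\theta_k\to\theta$, and $F_k\to F$ at the continuity points of a monotone function $F$. Since $q>0$, we get $F(u+\theta^Tv)=F_0(u)$ for almost all $(u,v)$. As $F_0$ is strictly increasing, $\theta^TV$ is almost surely constant. Thus $\theta=0$ by (A1), and $F=F_0$. The convergence of $F_k$ is uniform because $F_0$ is continuous.

(ii) The density of $U^\theta$ is bounded by $\iint|\partial_uq|\,du\,d\nu$, which is finite by (A2). Take a net of values $\theta'$, of polynomial size in $1/\epsilon$, such that each $\theta$ satisfies $|U^\theta-U^{\theta'}|\le\epsilon^2$ for some $\theta'$. Then $\varphi(U^\theta)$ lies between the two functions $\varphi(U^{\theta'}\pm\epsilon^2)$, whose $L^2$ distance is $O(\epsilon)$. For each $\theta'$, apply the entropy bound $O(1/\epsilon)$ for monotone functions [23, Theorem 2.7.5]. ∎

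**Lemma 2.** *For every nonempty open set $B$, in $P_0^n$-probability,*

$$\Pi_B\big(\mathcal N_n(1/2)\big)\to1,\qquad\int\sum_jw_j1\{w_j\le b_n\}\,d\Pi_B\to0.$$

*Proof.* We first show that, with probability tending to one,

$$\int_{\sqrt n\theta\in B}L\,d\Pi\ge e^{-Cn\varepsilon_n^2}.\tag{4.1}$$

Choose levels $n^{-2}=x_0<\dots<x_N=1-n^{-2}$ such that

$$x_{j+1}-x_j\asymp y_j\wedge\varepsilon_n\sqrt{y_j},\qquad y_j=x_j\wedge(1-x_{j+1}).$$

Then $N\asymp1/\varepsilon_n$. The points $t_j=F_0^{-1}(x_j)$ cut $\mathbb R$ into intervals of $F_0$-mass at least $cn^{-2}$. By (2.1) and (B1), the set

$$\mathcal U=\{F:|F(t_j)-x_j|\le n^{-3}\text{ for all }j\}$$

has prior mass at least $e^{-Cn\varepsilon_n^2}$.

Let $\eta=(0,F)$ with $F\in\mathcal U$. When $t_0<U\le t_N$, the ratio $r_\eta$ is bounded away from zero and infinity, and $E_0[(r_\eta-1)^2\mid U]\lesssim\varepsilon_n^2$. Hence $-E_0[\log r_\eta\mid U]$ and $E_0[\log^2r_\eta\mid U]$ are both $O(\varepsilon_n^2)$.

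Outside an event of probability at most $2/n$, all observations with $U\le t_0$ have $Y=0$, and all those with $U>t_N$ have $Y=1$. These observations contribute a factor of at least $(1-2n^{-2})^n$ to $L$. Jensen's inequality on $\mathcal U$, followed by Chebyshev's inequality, gives

$$\int L(0,F)\,d\Pi(F)\ge e^{-Cn\varepsilon_n^2}$$

with probability tending to one. This holds uniformly in the law of the covariates.

The same argument applies to the index $U^\theta$ under $P_{(\theta,F_0)}^n$. By (A3), the laws $P_{(\theta,F_0)}$ have a score whenever $\sqrt n\theta$ converges. By contiguity, and since $\log L(\theta,F_0)=O_p(1)$, the bound $\int L(\theta,F)\,d\Pi(F)\ge e^{-Cn\varepsilon_n^2}$ therefore holds with $P_0^n$-probability tending to one, uniformly in bounded $\sqrt n\theta$. By Fubini's theorem, with probability tending to one it holds on at least half of a fixed ball in $B$. This proves (4.1).

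By Lemma 1(ii), the Hellinger entropy of the model at a radius of order $\rho_n$ is $O(1/\rho_n)=o(n\rho_n^2)$. Theorem 7.1 of [10] then provides tests whose level tends to zero and whose type II error on $\{\rho>\rho_n/2\}$ is at most $e^{-cn^{2/5}}$. Moreover, $E_0^n\int_{\mathcal E}L\,d\Pi\le\Pi(\mathcal E)$ for every set $\mathcal E$. We apply this to $\mathcal F_n^c$ and to the set in (B2) with $b=b_n$. Both $n^{2/5}$ and $b_n^{-1}\log(1/b_n)\asymp n^{1/3}(\log n)^{3/4}$ dominate $n\varepsilon_n^2=n^{1/3}(\log n)^{2/3}$. Markov's inequality and (4.1) complete the proof. ∎

The proof is unchanged if the sample size is $n-m$, where $m=O_p(\sqrt n)$ is independent of the observations. The conclusions also hold under any contiguous sequence of laws.

### 4.2. Perturbed samples and Laplace transforms

Let $h$ be bounded with $P_0h=0$, and fix $C_0>\|h\|_\infty$. A sample from $P_h=(1+h/\sqrt n)P_0$ can be generated as follows.

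1. Draw $m\sim\mathrm{Bin}(n,C_0/\sqrt n)$.
2. Draw a *core sample* of size $n-m$ from $P_0$.
3. Add $m$ observations from $Q=(1+h/C_0)P_0$, and permute all the observations at random.

Let $\Pi_B^\circ$ be the analogue of $\Pi_B$ computed from the core sample alone, still with the scaling $\sqrt n$. Put $\psi_h(\eta)=P_0(hr_\eta)$, and define the probability measure

$$d\Pi_B^h\ \propto\ 1_{\mathcal N_n}\,e^{\sqrt n\psi_h}\,d\Pi_B^\circ.$$

Its normalising constant is a posterior Laplace transform of the functional $\sqrt n\psi_h$.

**Lemma 3.** *Let $B$ be nonempty and open, and let $\Pi_B$ be computed from the full sample. Then $\|\Pi_B-\Pi_B^h\|_{TV}\to0$ in probability.*

*Proof.* By Lemma 2 and contiguity, we may restrict $\Pi_B$ to $\mathcal N_n$. On this set, $Qr_\eta=1+\psi_h(\eta)/C_0$ and $|\psi_h(\eta)|\lesssim\rho_n$. Define

$$G(\eta)=\prod_{i\text{ added}}\frac{r_\eta(X_i)}{Qr_\eta}.$$

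This is the likelihood ratio of the $m$-fold product of $r_\eta Q/Qr_\eta$ with respect to $Q^m$. Since $Q\le2P_0$, the Hellinger distance between the two factors is $O(\rho_n)$. By (1.2), conditionally on $m$ and the core sample,

$$E|G(\eta)-1|\lesssim\sqrt m\,\rho_n=o_p(1)$$

uniformly on $\mathcal N_n$.

Let $\tilde\Pi$ be the probability measure proportional to $1_{\mathcal N_n}(Qr_\eta)^m\,d\Pi_B^\circ$. The restricted posterior is proportional to $G\,d\tilde\Pi$, so its distance to $\tilde\Pi$ is at most $2\int|G-1|\,d\tilde\Pi$. The measure $\tilde\Pi$ does not depend on the added observations, so this bound is $o_p(1)$ by Fubini's theorem. Finally, uniformly on $\mathcal N_n$,

$$m\log Qr_\eta=\sqrt n\psi_h(\eta)+O_p(n^{1/4}\rho_n+\sqrt n\rho_n^2)=\sqrt n\psi_h(\eta)+o_p(1).\qquad∎$$

### 4.3. The change of variable

Let $\gamma\in C_c^\infty(\mathbb R)$ satisfy $\int\gamma\,dF_0=0$. Put

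$$\Gamma(u)=\int_{-\infty}^u\gamma\,dF_0,\qquad h_2(X)=\frac{\Gamma(U)\{Y-F_0(U)\}}{F_0(U)\{1-F_0(U)\}}.\tag{4.2}$$

The function $\Gamma$ has compact support, so $h_2$ is bounded.

**Lemma 4.** *Let $B$ be nonempty, bounded and open. Let $h=h_1+h_2$, where $h_1$ is a bounded centred function of $U$. Then the laws of $\sqrt n\theta$ under $\Pi_B^h$ and under $\Pi_B^\circ$ are at total variation distance $o_p(1)$.*

*Proof.* Since $E_0[r_\eta\mid U,V]=1$, we have $\psi_h(\eta)=(P_\eta-P_0)h_2$. Put $t=-n^{-1/2}$ and $T=T_{t\gamma}$. All bounds below are uniform over $\eta\in\mathcal N_n$ with $\sqrt n\theta\in B$.

Let $J_X=(-\infty,U^\theta]$ if $Y=1$, and $J_X=(U^\theta,\infty)$ if $Y=0$. Then $p_{(\theta,TF)}=p_\eta(1+ts_\eta)$, where

$$1+ts_\eta(X)=\frac{1+F(J_X)^{-1}\int_{J_X}(e^{t\gamma}-1)\,dF}{\int e^{t\gamma}dF}$$

and $0/0=0$. In particular, $P_\eta s_\eta=0$.

By Lemma 1(i), $F(J_X)\ge c$ whenever $J_X$ meets the support of $\gamma$. Thus, for each value of $Y$, the function $s_\eta$ is a function of $U^\theta$ with uniformly bounded supremum and total variation. By Lemma 1(ii), all these functions belong to one bounded Donsker class.

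We have

$$s_\eta=F(J_X)^{-1}\int_{J_X}\gamma\,dF-\int\gamma\,dF+O(n^{-1/2}).$$

At $\eta=(0,F_0)$, the main term equals $h_2$. Integration by parts gives, for a fixed compact interval $I$ and both values of $Y$,

$$|s_\eta-h_2|\lesssim n^{-1/2}+\int_I|F-F_0|\,du+|F(U^\theta)-F_0(U)|.$$

The last term has $L^2(P_0)$ norm $O(\rho_n)$. The integral is $O(\rho_n)$ too, because $q$ is bounded below on compact sets and $F_0$ is Lipschitz. Therefore $\|s_\eta-h_2\|_{L^2(P_0)}\lesssim\rho_n$. Since $|p_\eta-p_0|=|F(U^\theta)-F_0(U)|$, the Cauchy–Schwarz inequality also gives

$$|(P_\eta-P_0)(s_\eta-h_2)|\lesssim\rho_n^2.$$

Now sum over the core sample, which has size $n'=n-m$:

$$\sum_i\log(1+ts_\eta(X_i))=t\sum_i\{s_\eta(X_i)-P_0s_\eta\}+tn'(P_0-P_\eta)s_\eta-\frac{t^2}2\sum_is_\eta(X_i)^2+O(n^{-1/2}).$$

By asymptotic equicontinuity, the first term is $t\sum_ih_2(X_i)+o_p(1)$. The second is $\sqrt n\psi_h(\eta)+o_p(1)$, because $\sqrt n\rho_n^2\to0$. The third is $-\frac12P_0h_2^2+o_p(1)$. Thus the core likelihood $L^\circ$ satisfies

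$$e^{\sqrt n\psi_h(\eta)}L^\circ(\theta,F)=C_n\,L^\circ(\theta,TF)\,(1+o_p(1)),$$

where the random constant $C_n$ does not depend on $\eta$.

Integrate this identity and change variables from $F$ to $TF$. By (B3), uniformly in Borel sets $B'\subset B$,

$$\int_{\mathcal N_n\cap\{\sqrt n\theta\in B'\}}e^{\sqrt n\psi_h}L^\circ\,d\Pi=C_n(1+o_p(1))\int_{T\mathcal N_n\cap\{\sqrt n\theta\in B'\}}L^\circ\,d\Pi.$$

The map $T$ changes $\rho$ by $O(n^{-1/2})$, so $T\mathcal N_n\supset\mathcal N_n(1/2)$ for large $n$. This set has $\Pi_B^\circ$-probability tending to one by Lemma 2, and the claim follows. ∎

### 4.4. The location of the atoms

We use the relative Vapnik–Chervonenkis inequality [3, Theorem 5.1]. For any fixed VC class of sets $\mathcal C$, with probability tending to one,

$$\big|\#\{i:X_i\in S\}-nP_0(S)\big|\lesssim\sqrt{nP_0(S)\log n}+\log n\quad\text{for all }S\in\mathcal C.\tag{4.3}$$

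In particular, every interval $J$ of length at least $cn^{-1/2}$ contains $O(n|J|)$ of the $U_i$.

**Lemma 5.** *Let $R>0$, and let $B$ be nonempty, bounded and open. Let $\delta_n\asymp n^{-1/2}$ bound $|\theta^Tv|$ over $\sqrt n\theta\in B$ and $v\in\mathcal V$. There is a set $D_n\subset[-R,R)$, depending only on $(U_i,Y_i)_{i\le n}$, such that in $P_0^n$-probability*

$$\frac1n\#\{i:U_i\in[-R,R)\setminus D_n\}\to0,\qquad\int F(D_n^+)\,d\Pi_B\to0.$$

*Here $D_n^+$ is the closed $\delta_n$-neighbourhood of $D_n$.*

*Proof. Step 1: construction.* Divide $[-R,R)$ into equal cells of length $l_n\asymp n^{-2/5}$. For a cell with left endpoint $u$, and for $x\in[0,1]$, put

$$W_u^+(x)=n^{-1/3}\sum_i\{F_0(u)-Y_i\}\,1\{u\le U_i<u+xn^{-1/3}\},$$

$$W_u^-(x)=n^{-1/3}\sum_i\{Y_i-F_0(u)\}\,1\{u-xn^{-1/3}\le U_i<u\}.$$

Let $\kappa_n=(\log n)^{-1/8}$. Call the cell *free* if both sets $\{x:W_u^\pm(x)>2\kappa_n\}$ have Lebesgue measure greater than $\kappa_n$. Let $D_n$ be the union of the free cells.

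If $u\to u_0$, the usual cube-root functional central limit theorem (see [15]) shows that each of $W_u^\pm$ converges weakly, for the uniform norm, to

$$W(x)=\{gF_0(1-F_0)\}^{1/2}(u_0)\,\mathbb B(x)-\tfrac12(gf_0)(u_0)\,x^2,$$

where $\mathbb B$ is Brownian motion. Almost surely, $W$ is positive on some interval. For fixed $\kappa$, the set of paths that exceed $2\kappa$ on a set of measure greater than $\kappa$ is open. Apply the portmanteau theorem and let $\kappa\downarrow0$. It follows that the cell containing $u_0$ is free with probability tending to one.

By dominated convergence, the expected length of $[-R,R)\setminus D_n$ tends to zero. Together with (4.3), this proves the first assertion.

*Step 2: passing from $U$ to $U^\theta$.* Let $z$ lie within $\delta_n$ of a free cell with left endpoint $u$, so that $|z-u|\le2l_n$. Let $z'=u+xn^{-1/3}$ with $\kappa_n/2\le x\le1$. Then $z'>z$ for large $n$. For $\sqrt n\theta\in B$, the difference

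$$1\{z\le U^\theta<z'\}-1\{u\le U<z'\}$$

vanishes unless $|U-u|\le3l_n$ or $|U-z'|\le\delta_n$.

Multiply this difference by $F_0(u)-Y$ and sum over the sample. The mean of the sum is $O(nl_n^2+n^{2/3}\delta_n)=O(n^{1/5})$. By (4.3), with probability tending to one, its deviation from the mean is $O(n^{3/10}\sqrt{\log n})$ uniformly in $u,z,z',\theta$. Both bounds are $o(\kappa_nn^{1/3})$.

On this event, therefore,

$$\sum_i\{F_0(u)-Y_i\}\,1\{z\le U_i^\theta<z'\}\ge\kappa_nn^{1/3}\tag{4.4}$$

for a set of points $z'\in(z,z+2n^{-1/3})$ of measure at least $\kappa_nn^{-1/3}/2$. In the same way,

$$\sum_i\{Y_i-F_0(u)\}\,1\{z'\le U_i^\theta<z\}\ge\kappa_nn^{1/3}\tag{4.5}$$

for a set of points $z'\in(z-2n^{-1/3},z)$ with the same lower bound on its measure.

*Step 3: moving one atom.* Let $\eta\in\mathcal N_n$, and suppose that $F$ has an atom of weight $w>b_n$ at such a point $z$. Put $a=F(z)$. By Lemma 1(i), $0<a-w<a<1$. Define

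$$\omega=\int_{a-w}^a\frac{dp}{p(1-p)}\ge4w,\qquad\bar a=\frac1\omega\int_{a-w}^a\frac{p\,dp}{p(1-p)}.$$

Let $\ell(y,p)=y\log p+(1-y)\log(1-p)$. Then $\ell(y,a)-\ell(y,a-w)=\omega(y-\bar a)$.

Moving the atom to $z'>z$ lowers $F$ by $w$ on $[z,z')$, where $F\ge a$. By concavity of $\ell(y,\cdot)$, the log-likelihood increases by at least

$$\omega\sum_i(\bar a-Y_i)\,1\{z\le U_i^\theta<z'\}.$$

Moving it to $z'<z$ raises $F$ by $w$ on $[z',z)$, where $F\le a-w$. The log-likelihood then increases by at least

$$\omega\sum_i(Y_i-\bar a)\,1\{z'\le U_i^\theta<z\}.$$

If $\bar a\ge F_0(u)$, use (4.4); otherwise use (4.5). In both cases, the increase is at least

$$\lambda_n=4b_n\kappa_nn^{1/3}=4(\log n)^{1/8}$$

for a set of destinations $z'$ of measure at least $\kappa_nn^{-1/3}/2$.

*Step 4: integration.* Fix $j$, and fix $\theta$, all the weights, and all locations other than $z_j$. Write $L[z]$ for the likelihood when $z_j=z$. On the event

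$$\mathcal E_j=\{w_j>b_n,\ z_j\in D_n^+,\ \eta\in\mathcal N_n\},$$

Step 3 gives

$$L[z_j]\le\frac{2n^{1/3}e^{-\lambda_n}}{\kappa_n}\int_{|z'-z_j|\le2n^{-1/3}}L[z']\,dz'.$$

The density of $H$ is bounded above and below on $[-R-1,R+1]$. Integrating over $z_j$ and exchanging the integrals yields

$$\int1_{\mathcal E_j}L[z]\,H(dz)\lesssim\frac{e^{-\lambda_n}}{\kappa_n}\int L[z']\,H(dz').$$

Multiply by $w_j$, integrate over the other variables, and sum over $j$. This gives

$$\int\sum_jw_j1_{\mathcal E_j}\,d\Pi_B\lesssim e^{-\lambda_n}/\kappa_n\to0.$$

Lemma 2 controls the complement of $\mathcal N_n$ and the atoms of weight at most $b_n$. The second assertion follows. ∎

### 4.5. Proof of Proposition 1

*Step 1: reduction.* Decompose the score of $P_n$ as

$$h=E_0[h\mid U]+\{E_0[h\mid U,Y]-E_0[h\mid U]\}+\{h-E_0[h\mid U,Y]\}.$$

The three terms can be approximated arbitrarily well in $L^2(P_0)$ by, respectively:

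- a bounded centred function $h_1$ of $U$;
- a function $h_2$ of the form (4.2);
- a bounded function $h_3$ that vanishes unless $U\in[-R,R)$ and satisfies $E_0[h_3\mid U,Y]=0$.

The first and third approximations follow by truncating and recentring. The second term has the form (4.2) with some function $\tilde\Gamma$ in a weighted $L^2$ space in place of $\Gamma$. By density, we may take $\tilde\Gamma\in C_c^\infty$. We then approximate $\tilde\Gamma'/f_0$ uniformly by smooth functions $\gamma$ with a common compact support and $\int\gamma\,dF_0=0$.

Set

$$P'=\{1+(h_1+h_2)/\sqrt n\}P_0,\qquad P''=(1+h_3/\sqrt n)P'.$$

By (1.2), the distance between $P_n^n$ and $P''^n$ is at most $\frac12\|h-h_1-h_2-h_3\|_{L^2(P_0)}+o(1)$. It is therefore enough to prove the proposition for $P''$.

*Step 2: from $P''$ to $P'$.* The pairs $(U_i,Y_i)$ have the same law under $P'^n$ and $P''^n$. Given these pairs, the $V_i$ are independent, with laws $\nu_{U_i}$ and $(1+h_3/\sqrt n)\nu_{U_i}$ respectively.

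Take $D_n$ from Lemma 5. Let $\mathbb Q$ be the law of the sample that keeps the distribution of the pairs and gives $V_i$ the conditional law

$$\big(1+n^{-1/2}h_3\,1\{U_i\in D_n\}\big)\,\nu_{U_i}.$$

Apply (1.2) conditionally on the pairs. By the first assertion of Lemma 5 and contiguity, $\|\mathbb Q-P''^n\|_{TV}\to0$.

We now couple $\mathbb Q$ with $P'^n$. Start with a sample from $P'^n$, and fix $C_0>\|h_3\|_\infty$. Select each index independently with probability $C_0/\sqrt n$. For each selected $i$ with $U_i\in D_n$, redraw $V_i$ from $(1+h_3/C_0)\nu_{U_i}$. The new sample has law $\mathbb Q$.

Let $G(\eta)$ be the ratio of the new likelihood to the old one. For $\eta\in\mathcal N_n$ with $\sqrt n\theta\in B$, Lemma 1(i) gives

$$|\log G(\eta)|\le C\sum_{i\text{ selected},\ U_i\in D_n}F([U_i-\delta_n,U_i+\delta_n]).$$

By (4.3), with probability tending to one, for all $F$,

$$\sum_{U_i\in D_n}F([U_i-\delta_n,U_i+\delta_n])\lesssim\sqrt n\,F(D_n^+).$$

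The selection is independent of the original sample. Conditionally on that sample, therefore,

$$E|G(\eta)-1|\le e^{CF(D_n^+)}-1\lesssim F(D_n^+).$$

Integrate this bound with respect to the original posterior $\Pi_B$, restricted to $\mathcal N_n$, and use the second assertion of Lemma 5. Both posteriors give $\mathcal N_n$ probability tending to one, by Lemma 2 and contiguity. Hence the two versions of $\Pi_B$ are at distance $o_p(1)$, and

$$E_{P''^n}\,\mu_B(B')-E_{P'^n}\,\mu_B(B')\to0.$$

*Step 3: from $P'$ to $P_0$.* Apply Lemmas 3 and 4 with $h=h_1+h_2$. They show that $\mu_B$, for the sample from $P'$, is within $o_p(1)$ of the law of $\sqrt n\theta$ under $\Pi_B^\circ$. Lemma 3 with $h=0$ and the same core sample gives the same conclusion for the sample from $P_0$. ∎

### 4.6. Proof of Theorem 2.1 and Corollary 1

*Proof of (2.2).* For $s\in\mathbb R^d$, consider the sheared observation

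$$X^{[s]}=(U+s^TV/\sqrt n,\ V,\ Y).$$

Its density is obtained from $q(u\mid v)p_0(u,y)$ by a translation in $u$. By (A2) and (A3), the square root of this function has a square integrable derivative in $u$. The laws of $X^{[s]}$ therefore have a score, and Proposition 1 applies to them.

The likelihood of the sheared sample at $(\theta,F)$ is proportional to $L(\theta+s/\sqrt n,F)$. The prior density of $\beta$ is constant up to a factor $1+o(1)$ on $O(n^{-1/2})$-neighbourhoods of $\beta_0$.

Let $B_0$ be the open ball of radius $2M$ around zero, and let $e$ be a unit vector. Put $s_k=5Mke$ and

$$\pi_k=\Pi(\sqrt n\theta\in B_0+s_k\mid X^n).$$

Fix an integer $K$. Apply Proposition 1 with $B=\bigcup_{|k|\le K}(B_0+s_k)$, $B'=B_0$ and the shear $s_i$. For $1\le i\le K$, this gives

$$E_0^n\pi_0\le E_0^n\frac{\pi_0}{\sum_{|k|\le K}\pi_k}=E_0^n\frac{\pi_i}{\sum_{|k-i|\le K}\pi_k}+o(1)\le E_0^n\frac{\pi_i}{\sum_{k=1}^K\pi_k}+o(1).$$

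Summing over $i$ yields $\limsup E_0^n\pi_0\le1/K$. As $K$ is arbitrary, (2.2) follows.

*Proof of (2.3).* Let $\chi\ge0$ be a nonzero continuous function with compact support, and let $\bar v(u)=E_0[V\mid U=u]$. Define the bounded, centred, vector-valued function

$$h(X)=\chi(U)\{Y-F_0(U)\}\{V-\bar v(U)\},$$

and put $\xi(\eta)=\sqrt nP_0(hr_\eta)$. Since $V-\bar v(U)$ is centred given $U$,

$$\frac{\xi(\eta)}{\sqrt n}=E_0\big[\chi(U)\{V-\bar v(U)\}\{F(U^\theta)-F(U)\}\big]=\iint\int_{z-\theta^Tv}^z\chi(u)\{v-\bar v(u)\}\,q(u\mid v)\,du\,\nu(dv)\,dF(z).$$

The integrand is uniformly continuous. By Lemma 1(i), uniformly on $\mathcal N_n$,

$$\xi(\eta)=\Sigma\sqrt n\theta+o(\sqrt n|\theta|),\qquad\Sigma=E_0[\chi(U)f_0(U)\operatorname{Var}(V\mid U)].\tag{4.6}$$

The matrix $\Sigma$ is positive definite by (A1) and (A2).

Fix $\tau>0$, and draw $t$ uniformly from $[-\tau,\tau]^d$. Given $t$, generate a sample from $P_{t^Th}$ as in Section 4.2, with $C_0$ and the core sample not depending on $t$. By (1.2), the law of this sample is within $C\tau$ of $P_0^n$ in total variation. By Lemma 3 with $B=\mathbb R^d$, its posterior is within $o_p(1)$ of

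$$d\Pi^t\ \propto\ 1_{\mathcal N_n}e^{t^T\xi}\,d\Pi^\circ_{\mathbb R^d}.$$

Let $m(t)$ be the mean of $\xi$ under $\Pi^t$, and let $\sigma_j^2(t)$ be the variance of $\xi_j$. Then $\sigma_j^2=\partial m_j/\partial t_j$. Holding the other coordinates of $t$ fixed,

$$\int_{-\tau}^\tau\frac{\sigma_j^2(t)}{(1+|m_j(t)|)^{3/2}}\,dt_j\le\int_{\mathbb R}\frac{dy}{(1+|y|)^{3/2}}=4.$$

By Markov's inequality with respect to $t$,

$$\sum_j\sigma_j^2(t)=O_p\big((1+|m(t)|)^{3/2}\big).\tag{4.7}$$

By (2.2), contiguity and (4.6), the $\Pi^t$-probability that $\xi$ lies in any fixed bounded set tends to zero. In view of (4.7) and Chebyshev's inequality, this forces $|m(t)|\to\infty$ in probability. Then (4.7) shows that $|\xi-m(t)|/|m(t)|\to0$ under $\Pi^t$, in probability.

It follows from (4.6) that, for each $\varepsilon>0$, the event

$$\big\{\Pi(|\theta-x|\le\varepsilon|x|\mid X^n)\ge1-\varepsilon\ \text{ for some }x\big\}$$

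has probability tending to one for the perturbed sample. Its $P_0^n$-probability is therefore at least $1-C\tau-o(1)$. Since $\tau$ is arbitrary, this probability tends to one. On this event, for $\varepsilon<1/2$, we have $|\hat\beta_n-\beta_0-x|\le\sqrt d\,\varepsilon|x|$. As $\varepsilon$ is arbitrary, (2.3) follows. ∎

*Proof of Corollary 1.* A BvM theorem with a $\sqrt n$-consistent centring would contradict (2.2). The divergence of $\sqrt n|\hat\beta_n-\beta_0|$ follows from (2.2) and (2.3). By (2.3), for every $\varepsilon>0$ and with probability tending to one, both credible sets lie within distance $\sqrt d\,\varepsilon|\hat\beta_n-\beta_0|$ of $\hat\beta_n$. For $\varepsilon<1/\sqrt d$, they exclude $\beta_0$. ∎

### 4.7. Proof of Theorems 3.1 and 3.2

*The Dirichlet process.* Write $F=\mathcal G/S$, where $\mathcal G$ is a gamma process with base measure $\alpha H$. Its total mass $S$ is independent of $F$. The locations of the atoms are i.i.d. from $H$ and independent of the weights; see Kingman [14].

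For (B1), the variables $\mathcal G(J_l)$ are independent gamma variables with shapes in $[\alpha N^{-k},\alpha]$. Each falls in $[x_l,x_l+N^{-k-2}]$ with probability at least $N^{-C}$. If all of them do, then $\sum_l|F(J_l)-x_l|\le2N^{-k-1}\le N^{-k}$.

For (B2), intersect the event with the independent event $\{1\le S\le2\}$. On the intersection, the jumps of $\mathcal G$ of size at most $2b$ have sum at least $\delta$. Chernoff's bound with $\lambda=\log(1/b)/(2b)$ shows that this has probability at most

$$\exp\Big\{-\lambda\delta+\alpha\int_0^{2b}\frac{e^{\lambda x}-1}x\,dx\Big\}\le\exp\Big\{-\frac{\delta\log(1/b)}{2b}+\frac\alpha b\Big\}.$$

For (B3), the law of $e^\gamma\mathcal G$ has density

$$\exp\Big\{-\alpha\int\gamma\,dH-\int(e^{-\gamma}-1)\,d\mathcal G\Big\}$$

with respect to the law of $\mathcal G$ [21]. Integrating out $S$ shows that the law of $T_\gamma F$ has density

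$$e^{-\alpha\int\gamma\,dH}\Big(\int e^{-\gamma}dF\Big)^{-\alpha}\tag{4.8}$$

with respect to the prior. With $\gamma/\sqrt n$ in place of $\gamma$, this is $1+O(n^{-1/2})$ uniformly in $F$. So (B3) holds with $\mathcal F_n$ the set of all distribution functions. This proves Theorem 3.1.

*The Poisson prior.* For (B1), require $K=N$ and $z_l\in J_l$ for every $l$. This has probability at least $e^{-CN\log N}$. The weights are then handled by the gamma argument above, with all shapes equal to one.

The event in (B2) implies $K\ge\delta/b$. The Poisson tail bound $\Pi(K\ge k)\le e^{-ck\log k}$, valid for large $k$, gives (B2).

Given $K$ and the locations, $F$ is a Dirichlet process with base measure $\sum_j\delta_{z_j}$. By (4.8), the density in (B3) is $e^{O(K/\sqrt n)}$. So (B3) holds with $\mathcal F_n=\{K\le n^{2/5}\}$. This proves Theorem 3.2. ∎

## References

[1] Amewou-Atisso, M., Ghosal, S., Ghosh, J. K. and Ramamoorthi, R. V. (2003). Posterior consistency for semi-parametric regression problems. *Bernoulli* **9** 291–312.

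[2] Bickel, P. J. and Kleijn, B. J. K. (2012). The semiparametric Bernstein–von Mises theorem. *Ann. Statist.* **40** 206–237.

[3] Boucheron, S., Bousquet, O. and Lugosi, G. (2005). Theory of classification: a survey of some recent advances. *ESAIM Probab. Stat.* **9** 323–375.

[4] Castillo, I. (2012). A semiparametric Bernstein–von Mises theorem for Gaussian process priors. *Probab. Theory Related Fields* **152** 53–99.

[5] Castillo, I. and Rousseau, J. (2015). A Bernstein–von Mises theorem for smooth functionals in semiparametric models. *Ann. Statist.* **43** 2353–2383.

[6] Chatterjee, S. (2019). A general method for lower bounds on fluctuations of random variables. *Ann. Probab.* **47** 2140–2171.

[7] Cosslett, S. R. (1987). Efficiency bounds for distribution-free estimators of the binary choice and the censored regression models. *Econometrica* **55** 559–585.

[8] Diaconis, P. and Freedman, D. (1986). On inconsistent Bayes estimates of location. *Ann. Statist.* **14** 68–87.

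[9] Franssen, S., Nguyen, J. and van der Vaart, A. W. (2024). The Bernstein–von Mises theorem for semiparametric mixtures. arXiv:2412.00219.

[10] Ghosal, S., Ghosh, J. K. and van der Vaart, A. W. (2000). Convergence rates of posterior distributions. *Ann. Statist.* **28** 500–531.

[11] Ghosal, S. and van der Vaart, A. W. (2007). Convergence rates of posterior distributions for noniid observations. *Ann. Statist.* **35** 192–223.

[12] Groeneboom, P. and Hendrickx, K. (2018). Current status linear regression. *Ann. Statist.* **46** 1415–1444.

[13] Hanson, T. and Johnson, W. O. (2004). A Bayesian semiparametric AFT model for interval-censored data. *J. Comput. Graph. Statist.* **13** 341–361.

[14] Kingman, J. F. C. (1993). *Poisson Processes*. Oxford Univ. Press.

[15] Kim, J. and Pollard, D. (1990). Cube root asymptotics. *Ann. Statist.* **18** 191–219.

[16] Klein, R. W. and Spady, R. H. (1993). An efficient semiparametric estimator for binary response models. *Econometrica* **61** 387–421.

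[17] Murphy, S. A., van der Vaart, A. W. and Wellner, J. A. (1999). Current status regression. *Math. Methods Statist.* **8** 407–425.

[18] Newton, M. A., Czado, C. and Chappell, R. (1996). Bayesian inference for semiparametric binary regression. *J. Amer. Statist. Assoc.* **91** 142–153.

[19] Rivoirard, V. and Rousseau, J. (2012). Bernstein–von Mises theorem for linear functionals of the density. *Ann. Statist.* **40** 1489–1523.

[20] Rosa, P. (2026). Semiparametric Bernstein–von Mises theorems from Stein's method. arXiv:2609.37939.

[21] Tsilevich, N., Vershik, A. and Yor, M. (2001). An infinite-dimensional analogue of the Lebesgue measure and distinguished properties of the gamma process. *J. Funct. Anal.* **185** 274–296.

[22] van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge Univ. Press.

[23] van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer.
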